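\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\TM}{\mathcal TM}
\newcommand{\Hol}{\mathcal H}
\newcommand{\Lan}{\mathfrak L}
\newcommand{\D}{\mathcal D}
\newcommand{\dv}{\dot\partial}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}

\title[Finsler metrizability]{Finsler metrizability by extension of a
  quadratic form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Muzsnay proved that an analytic spray whose holonomy distribution has
  constant rank is locally Finsler metrizable exactly when a certain
  first order system admits a positive definite $2$-jet at one point.
  We give a short constructive proof. The jet defines a Euclidean norm
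  on one tangent space. We restrict this norm to a suitable linear
  subspace and extend it constantly along the holonomy leaves. The
  argument uses neither formal integrability nor the Cartan--K\"ahler
  theorem. It also proves the criterion for Landsberg metrizability,
  and it applies to smooth sprays as well as to analytic ones.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be an $n$-manifold and $\TM$ its tangent bundle without the
zero section. A Finsler metric $F$ on an open subset of $\TM$ is given
by its \emph{energy function} $E=\frac12F^2$. This is a smooth function
such that, in induced coordinates $(x,y)$,
\[
  y^i\frac{\partial E}{\partial y^i}=2E
  \qquad\text{and}\qquad
  g_{ij}:=\frac{\partial^2E}{\partial y^i\partial y^j}
  \quad\text{is positive definite.}
\]
A \emph{spray} is a system $\ddot x^i=f^i(x,\dot x)$ with $f^i$ smooth
on $\TM$ and positively $2$-homogeneous in $\dot x$. The
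Euler--Lagrange equations of $E$ can be written as
$g_{ij}(\ddot x^j-f^j)+\omega_i=0$, where
\begin{equation}
  \label{eq:omega}
  \omega_i:=y^j\frac{\partial^2E}{\partial x^j\partial y^i}
  +f^j\frac{\partial^2E}{\partial y^j\partial y^i}
  -\frac{\partial E}{\partial x^i}.
\end{equation}
So the spray is the geodesic equation of $E$ precisely when all the
$\omega_i$ vanish. In that case the metric is of \emph{Landsberg type}
when the functions
\begin{equation}
  \label{eq:Lambda}
  \Lambda_{ijk}:=\frac{\partial g_{jk}}{\partial x^i}
  -\Gamma^l_i\frac{\partial g_{jk}}{\partial y^l}
  -\Gamma^l_{ik}g_{lj}-\Gamma^l_{ij}g_{lk}
\end{equation}
vanish too. Here $\Gamma^l_i:=-\frac12\,\partial f^l/\partial y^i$ and
$\Gamma^l_{ij}:=\partial\Gamma^l_i/\partial y^j$.

\begin{definition}
  A spray is \emph{Finsler metrizable near} $v\in\TM$ if some energy
  function on a neighbourhood of $v$ satisfies $\omega_i=0$. It is
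  \emph{Landsberg metrizable near} $v$ if this function can be chosen
  to satisfy $\Lambda_{ijk}=0$ as well.
\end{definition}

Muzsnay \cite{Mu} reduced both problems to first order systems. His
main result \cite[Theorem 3]{Mu} and its Landsberg counterpart
\cite[Theorem 5]{Mu} say that, for an analytic spray satisfying a
constant rank condition, metrizability near $v$ is decided by the
$2$-jets at $v$. His proof computes the obstruction to lifting formal
solutions, finds a quasi-regular basis for the symbol, and applies the
Cartan--K\"ahler theorem.

Several later papers integrate the first order system directly under
other hypotheses. The closest is that of Elgendi and Muzsnay \cite{EM}.
Starting from a metric which is assumed to exist, they count the other
metrics of the spray, using Frobenius coordinates adapted both to the
holonomy distribution and to its sum with the Liouville direction.
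Bucataru, Cre\c tu and Taha \cite{BCT} use the Frobenius theorem to
construct a metric for non-flat sprays in dimension two. It is also
well known that a holonomy invariant norm on one tangent space can be
spread by parallel translation; see \cite[Section 5]{EM} for the flat
case and \cite[Proposition 9.1]{Sh} for a general statement.

In Muzsnay's criterion neither a metric nor an invariant norm is given.
The $2$-jet supplies only a Euclidean norm on one tangent space, and
this norm is usually not invariant. Our observation is that one should
keep it only on the orthogonal complement of the vertical holonomy
directions at $v$. That complement passes through $v$ and is transversal
to the leaves, so the norm extends from it to an invariant function.
The extension is homogeneous because the complement is a \emph{linear}
subspace, and it has the prescribed $2$-jet.

Section \ref{sec:finsler} treats the Finsler problem, the construction
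being Proposition \ref{prop:main}. Section \ref{sec:landsberg} deduces
the Landsberg criterion from the same proposition, and Section
\ref{sec:remarks} gives two examples. Theorems
\ref{thm:red}--\ref{thm:landsberg} are those of \cite{Mu}, with the
same numbers, except that Theorems \ref{thm:finsler} and
\ref{thm:landsberg} now include the smooth case. The proofs use only
the inverse function theorem and the basic properties of flows.

\section{Preliminaries}

\subsection{Notation}

We work in an induced chart, sum over repeated indices, and write
$\partial_i=\partial/\partial x^i$ and $\dv_i=\partial/\partial y^i$.
The Liouville field, the spray, the horizontal frame and the fields
spanning the image of the Berwald curvature are
\[
  C=y^i\dv_i,\qquad S=y^i\partial_i+f^i\dv_i,\qquad
  h_i=\partial_i-\Gamma^l_i\dv_l,\qquad
  B_{ijk}=(\dv_k\Gamma^l_{ij})\,\dv_l .
\]
The functions $f^l$, $\Gamma^l_i$ and $\dv_k\Gamma^l_{ij}$ are
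homogeneous in $y$ of degrees $2$, $1$ and $-1$. Hence
\begin{equation}
  \label{eq:hom}
  S=y^ih_i,\qquad [C,S]=S,\qquad [C,h_i]=0,\qquad
  [C,B_{ijk}]=-2B_{ijk}.
\end{equation}
The $k$-jet of a function $u$ at $v$ is denoted by $j^k_vu$. Thus
$j^1_vu=0$ means that $u$ and its first derivatives vanish at $v$.

\subsection{Distributions associated to a spray}

The \emph{holonomy distribution} $\Hol$ is spanned at each point by the
fields $h_i$ and their iterated brackets. The distribution $\Lan$ is
obtained in the same way from the $h_i$ together with the $B_{ijk}$. We
call these fields the \emph{generators}. By the Leibniz rule, allowing
combinations of generators with function coefficients gives the same
distributions, so the chart plays no role.

From now on $\D$ stands for either $\Hol$ or $\Lan$. A function $u$ is
\emph{$\D$-invariant} if $du$ vanishes on $\D$.

\begin{lemma}
  \label{lem:inv}
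  A function is $\D$-invariant if and only if the generators of $\D$
  annihilate it. If $u$ is $\D$-invariant, then so is $Cu$.
\end{lemma}

\begin{proof}
  If $Xu=Yu=0$, then $[X,Y]u=0$; this gives the first assertion. If $X$
  is a generator, then $[C,X]$ is a multiple of $X$ by \eqref{eq:hom}.
  So $X(Cu)=C(Xu)-[C,X]u=0$ for invariant $u$.
\end{proof}

Suppose that $\D$ has constant rank near $v$. Generators and iterated
brackets which form a basis of $\D_v$ then form a frame of $\D$ near
$v$. The brackets of this frame lie in $\D$, so $\D$ is involutive. The
frame is analytic if $S$ is.

\subsection{Initial data}

Both metrizability problems lead to the system
\begin{equation}
  \label{eq:system}
  CE-2E=0,\qquad dE|_{\D}=0 .
\end{equation}
Let $\D$ have constant rank near $v$. An \emph{initial datum for $\D$
at $v$} is the $2$-jet $j^2_v\varphi$ of a function $\varphi$ such that
\begin{equation}
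  \label{eq:datum}
  j^1_v(C\varphi-2\varphi)=0,\qquad
  j^1_v(X\varphi)=0\quad\text{for every local section $X$ of $\D$.}
\end{equation}
In the language of \cite{Mu}, these jets form the kernel of the first
prolongation of \eqref{eq:system} at $v$. The datum is \emph{positive
definite} if the matrix $(\dv_i\dv_j\varphi(v))$ is.

Since $\dv_i(C\varphi-2\varphi)=y^j\dv_i\dv_j\varphi-\dv_i\varphi$, the
first condition in \eqref{eq:datum} yields Euler's relations at $v$:
\begin{equation}
  \label{eq:euler}
  \dv_i\varphi(v)=v^j\,\dv_i\dv_j\varphi(v),\qquad
  2\varphi(v)=v^i\,\dv_i\varphi(v)=v^iv^j\,\dv_i\dv_j\varphi(v).
\end{equation}
In particular, energy functions are positive.

\subsection{Adapted coordinates}

We need the local Frobenius theorem in the following form. For
completeness we include the standard proof by commuting frames
(cf.\ \cite{Lu} and \cite[Chapter 19]{Lee}).

\begin{lemma}
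  \label{lem:frob}
  Let $D$ be an involutive distribution of constant rank $r$ near
  $v\in\R^m$, and let $W$ be an affine subspace through $v$ with
  $D_v\oplus T_vW=\R^m$. There are coordinates $(t,w)$ centred at $v$
  and ranging over a cube in $\R^r\times\R^{m-r}$, such that $D$ is
  spanned by the $\partial/\partial t^a$ and the slice $\{t=0\}$ is an
  open subset of $W$. They can be taken analytic if $D$ has an analytic
  frame.
\end{lemma}

\begin{proof}
  Take affine coordinates $(z,w)$ centred at $v$ with $W=\{z=0\}$. Near
  $v$ the map $dz\colon D\to\R^r$ is a fibrewise isomorphism, so $D$
  has a frame $Z_1,\dots,Z_r$ with $Z_az^b=\delta_a^b$. Each
  $[Z_a,Z_b]$ lies in $D$ and annihilates $z$, hence is zero. The flows
  $\Phi^a$ of the $Z_a$ therefore commute, and the map
  \[
    (t,w)\longmapsto\Phi^1_{t^1}\circ\dots\circ\Phi^r_{t^r}(0,w)
  \]
  carries $\partial/\partial t^a$ to $Z_a$. For $t=0$ it is the
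  inclusion of $W$, so its differential at the origin is invertible.
  Its local inverse is the required chart. Flows of analytic fields and
  local inverses of analytic maps are analytic.
\end{proof}

\section{Finsler metrics with given geodesics}
\label{sec:finsler}

Our first question is: \emph{when is a spray the geodesic equation of
some Finsler metric near a given vector?} We begin by lowering the
order of the Euler--Lagrange system.

\begin{theorem}[Reduction of the Finsler system]
  \label{thm:red}
  A smooth function $E$ with $CE=2E$ satisfies $\omega_i=0$ for all $i$
  if and only if it is $\Hol$-invariant.
\end{theorem}

\begin{proof}
  We have $\omega_i=S(\dv_iE)-\partial_iE$ and
  $[\dv_i,S]=2h_i-\partial_i$, so
  \begin{equation}
    \label{eq:first}
    \omega_i=\dv_i(SE)-2h_iE .
  \end{equation}
  By \eqref{eq:hom}, $C(SE)=3SE$ and $y^ih_iE=SE$. Contracting
  \eqref{eq:first} with $y^i$ thus gives $y^i\omega_i=SE$. Consequently
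  each of the systems $\omega_i=0$ and $h_iE=0$ implies $SE=0$, and
  then implies the other by \eqref{eq:first}. Lemma \ref{lem:inv}
  finishes the proof.
\end{proof}

\begin{remark}
  This reduction is by now standard; see also \cite{BD}. Identity
  \eqref{eq:first} is the coordinate form of the one used in \cite{Mu}
  for one of the two implications.
\end{remark}

\begin{theorem}
  \label{thm:C}
  If $C_v\in\Hol_v$, then $S$ is not Finsler metrizable near $v$.
\end{theorem}

\begin{proof}
  For an energy function of $S$ we have $dE(C)=2E>0$, while $dE$
  vanishes on $\Hol$ by Theorem \ref{thm:red}.
\end{proof}

\begin{theorem}
  \label{thm:finsler}
  Let $S$ be a smooth spray such that $\Hol$ has constant rank near
  $v\in\TM$. Then $S$ is Finsler metrizable near $v$ if and only if
  there is a positive definite initial datum for $\Hol$ at $v$. If $M$
  and $S$ are analytic, the metric can be chosen analytic.
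\end{theorem}

\begin{proof}
  By Theorem \ref{thm:red}, the energy functions of $S$ are the
  solutions of \eqref{eq:system}, for $\D=\Hol$, whose matrix
  $(g_{ij})$ is positive definite. The $2$-jet at $v$ of such a solution
  is a positive definite initial datum. Conversely, by Proposition
  \ref{prop:main} below, such a datum is the $2$-jet of a solution $E$,
  which is analytic in the analytic case. Its matrix $(g_{ij})$ is
  positive definite at $v$, and hence near $v$.
\end{proof}

\begin{proposition}
  \label{prop:main}
  Let $\D$ be $\Hol$ or $\Lan$, of constant rank near $v$. Every
  positive definite initial datum $j^2_v\varphi$ for $\D$ is the $2$-jet
  of a solution $E$ of \eqref{eq:system} near $v$. If $M$ and $S$ are
  analytic, $E$ can be chosen analytic.
\end{proposition}

\begin{proof}
  Let $V$ be the tangent space of $M$ that contains $v$. We also
  identify $V$ with the vertical space at $v$. Define a scalar product
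  and a quadratic form on $V$ by
  \[
    \langle\xi,\eta\rangle:=\dv_i\dv_j\varphi(v)\,\xi^i\eta^j,
    \qquad Q(\xi):=\tfrac12\langle\xi,\xi\rangle .
  \]
  By \eqref{eq:euler},
  \begin{equation}
    \label{eq:Q}
    j^2_v(\varphi|_V)=j^2_vQ .
  \end{equation}

  \emph{Construction.} Put
  \[
    K:=\D_v\cap V,\qquad W:=K^\perp\subset V .
  \]
  For $\xi\in K$ we have $\langle v,\xi\rangle=d\varphi_v(\xi)=0$, by
  \eqref{eq:Q} and \eqref{eq:datum}. Hence $v\in W$. Since $\D_v$
  contains the horizontal space, it is the direct sum of that space and
  $K$, and so it is complementary to $T_vW$. In the induced chart $W$
  is an affine subspace. Take the coordinates $(t,w)$ of Lemma
  \ref{lem:frob}, in which the invariant functions are those
  independent of $t$. The point with coordinates $(0,w)$ lies in $W$,
  so we may define
  \begin{equation}
    \label{eq:E}
    E(t,w):=Q(0,w).
  \end{equation}
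  This function is $\D$-invariant, and it is analytic in the analytic
  case.

  \emph{Homogeneity.} As $W$ is a linear subspace of $V$, the field $C$
  is tangent to $W$. On the slice $t=0$ we therefore have
  $CE-2E=CQ-2Q=0$. By Lemma \ref{lem:inv}, the function $CE-2E$ is
  independent of $t$. So it vanishes identically.

  \emph{The $2$-jet.} Compare the derivatives of order at most $2$ of
  $E$ and $\varphi$ at $v$, in the coordinates $(t,w)$. The values, and
  the derivatives involving only $w$, agree by \eqref{eq:Q} and
  \eqref{eq:E}. A derivative involving some $t^a$ is zero for $E$ by
  \eqref{eq:E}. It is zero for $\varphi$ as well, by \eqref{eq:datum}
  with $X=\partial/\partial t^a$. Thus $j^2_vE=j^2_v\varphi$.
\end{proof}

\section{Landsberg metrics with given geodesics}
\label{sec:landsberg}

Our second question is: \emph{when can the metric be chosen of
Landsberg type?} The answer is obtained by putting $\Lan$ in the place
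of $\Hol$.

\begin{theorem}[Reduction of the Landsberg system]
  \label{thm:redL}
  A smooth function $E$ with $CE=2E$ satisfies $\omega_i=0$ and
  $\Lambda_{ijk}=0$ for all $i,j,k$ if and only if it is
  $\Lan$-invariant.
\end{theorem}

\begin{theorem}
  \label{thm:landsberg}
  Let $S$ be a smooth spray such that $\Lan$ has constant rank near
  $v\in\TM$. Then $S$ is Landsberg metrizable near $v$ if and only if
  there is a positive definite initial datum for $\Lan$ at $v$. In that
  case $C\notin\Lan$ at every point near $v$, and if $M$ and $S$ are
  analytic, the metric can be chosen analytic.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:redL}]
  We repeat the computation of \cite[Lemma 3]{Mu}. Differentiating
  $h_iE=\partial_iE-\Gamma^l_i\dv_lE$ twice gives
  \begin{align*}
    \dv_j\dv_k(h_iE)
    &=\partial_ig_{jk}-\Gamma^l_i\dv_lg_{jk}
    -\Gamma^l_{ik}g_{lj}-\Gamma^l_{ij}g_{lk}
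    -(\dv_k\Gamma^l_{ij})\,\dv_lE\\
    &=\Lambda_{ijk}-B_{ijk}E .
  \end{align*}
  By Theorem \ref{thm:red}, the equations $\omega_i=0$ amount to
  $h_iE=0$. When they hold, we get $\Lambda_{ijk}=B_{ijk}E$. So the
  whole system says that the generators of $\Lan$ annihilate $E$, and
  Lemma \ref{lem:inv} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:landsberg}]
  By Theorem \ref{thm:redL}, the Landsberg energy functions of $S$ are
  the solutions of \eqref{eq:system}, for $\D=\Lan$, with $(g_{ij})$
  positive definite. The $2$-jet of one of them is a positive definite
  initial datum. Conversely, Proposition \ref{prop:main} turns such a
  datum into a solution, analytic in the analytic case, with $(g_{ij})$
  positive definite near $v$. Finally $C\notin\Lan$, because
  $dE(C)=2E>0$ and $dE|_{\Lan}=0$.
\end{proof}

\section{Remarks and examples}
\label{sec:remarks}

\begin{remark}
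  The homogeneity step in Proposition \ref{prop:main} uses only that
  $CQ=2Q$ on the slice. Hence every function $q$ on the slice with
  $Cq=2q$ extends to exactly one solution of \eqref{eq:system} on the
  coordinate cube, and all solutions arise in this way. They are thus
  parametrized by the $2$-homogeneous functions of
  $\dim W=\operatorname{codim}\D$ variables. For $\D=\Hol$ this agrees
  with the metrizability freedom found in \cite{EM}.
\end{remark}

\begin{example}
  The extension \eqref{eq:E} need not be quadratic on $V$. For the
  spray
  \[
    \ddot x^1=-x^2(\dot x^1)^2,\qquad \ddot x^2=2x^1(\dot x^2)^2
  \]
  we have $h_1=\partial_1-x^2y^1\dv_1$ and
  $h_2=\partial_2+2x^1y^2\dv_2$. Their bracket $y^1\dv_1+2y^2\dv_2$
  commutes with both. Near $v=(0,0;1,1)$ the rank of $\Hol$ is
  therefore $3$, and its leaves are the level sets of
  \[
    F=e^{2x^1x^2}\,(y^1)^2/y^2 .
  \]
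  The $2$-jet of $\frac12F^2$ at $v$ is a positive definite datum, with
  $Q=3(y^1)^2-4y^1y^2+\frac32(y^2)^2$. Here $K$ is spanned by $(1,2)$
  and $W=\R v$. The leaf through $(x,y)$ meets $W$ at $F(x,y)\,v$, so
  \eqref{eq:E} returns $E=Q(Fv)=\frac12F^2$.
\end{example}

\begin{example}
  The constant rank hypothesis cannot be omitted, even for analytic
  sprays. For
  \[
    \ddot x^1=0,\qquad \ddot x^2=-x^1(\dot x^2)^2
  \]
  the Berwald curvature is zero, so $\Lan=\Hol$. The Lie algebra
  generated by $h_1=\partial_1$ and $h_2=\partial_2-x^1y^2\dv_2$ is
  spanned by $h_1$, $h_2$ and $y^2\dv_2$. The rank drops at
  $v=(0,0;1,0)$, and $C_v\notin\Hol_v$. The positive definite form
  $\varphi=\frac12\bigl((y^1)^2+(y^2)^2\bigr)$ satisfies
  \eqref{eq:datum} for every $X$ in this Lie algebra. However, an
  invariant function satisfies $y^2\dv_2E=0$, hence $\dv_2E=0$ and
  $g_{22}=0$. By Theorem \ref{thm:red}, the spray is not Finsler
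  metrizable near $v$.
\end{example}

\end{document}
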